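\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\r{\mathbb{R}}
\def\z{\mathbb{Z}}
\def\c{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Closed HSL surfaces with conical singularities]{Closed Hamiltonian stationary Lagrangian surfaces with Schoen--Wolfson singularities in $\c^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed Hamiltonian stationary Lagrangian surfaces in $\c^2$ with isolated Schoen--Wolfson conical singularities, answering a question of Gaia, Orriols and Rivi\`ere. If branch points are allowed, they exist precisely in positive genus. Every Schoen--Wolfson cone occurs on closed examples which are immersed away from exactly two points.
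\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian surface is Hamiltonian stationary when its area is critical under Hamiltonian deformations \cite{O}. These surfaces appear when one tries to find minimal Lagrangians by minimizing area under the Lagrangian constraint. Schoen and Wolfson \cite{SW} proved that the minimizers are smooth apart from branch points and isolated conical singularities. They also classified the Hamiltonian stationary cones of $\c^2$. These are indexed by pairs of coprime integers $p>q\geq1$, and are stable exactly when $p-q=1$. Gaia, Li and Orriols \cite{GLO} have recently shown that the stable ones are minimizing.

Each of these cones has nonzero Maslov index, so a minimizer containing one is not a minimal surface. Wolfson \cite{W} proved by an indirect argument that this happens in some K3 surfaces. In $\c^2$ minimization in homology produces nothing, and examples have to be constructed. Smooth closed examples are well known: tori were found by Castro and Urbano \cite{CU}, and H\'elein and Romon \cite{HR} described all of them.

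Gaia, Orriols and Rivi\`ere \cite{GOR} constructed Hamiltonian stationary \emph{discs} in $\c^2$ with prescribed conical singularities. In \cite[Section I.1]{GOR} they ask whether one can construct \emph{closed} Hamiltonian stationary surfaces with isolated Schoen--Wolfson singularities, in $\c^2$, in Calabi--Yau manifolds or in K\"ahler--Einstein manifolds. As far as we know, no such surface in $\c^2$ has been found.

In this paper we settle the question in $\c^2$, and hence in flat Calabi--Yau tori. We do not consider curved ambient spaces. Our main result (Theorem \ref{main}) has two parts. First, in the class of Schoen and Wolfson, which allows branch points, closed orientable examples exist in genus $g$ if and only if $g\geq1$. Second, for every $(p,q)$ and every multiple $g\geq2(p+q)$ of $p+q$, there is an example of genus $g$ with no branch points and exactly two singularities, both of type $(p,q)$. Two is the least possible number.

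We use the Lagrangian angle and its harmonic conjugate as coordinates, as in \cite{CU} and \cite{CL}. The equations are then linear with constant coefficients, a fact exploited for tori in \cite{HR}, and a conical point becomes a half-infinite cylinder. We solve the Helmholtz equation on a slit pentagon (Proposition \ref{ground}) and build a closed surface by reflections (Proposition \ref{reflect}), in the spirit of the constructions of minimal surfaces by Lawson \cite{L} and Karcher \cite{K}. One period remains, and the length of the slit is used to close it (Propositions \ref{two} and \ref{tori}). Branch points are excluded in Proposition \ref{immersed} by nodal arguments going back to Rad\'o \cite{R}.

\section{Hamiltonian stationary surfaces with conical singularities}

Let $\langle\,,\rangle$ be the Euclidean metric of $\c^2$ and put $I(z_1,z_2)=(-\bar z_2,\bar z_1)$. An immersion $\phi$ of a Riemann surface is conformal and Lagrangian, with Lagrangian angle $\beta\in\r/2\pi\z$, if and only if
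\begin{equation}\label{dirac}
\phi_y=e^{i\beta}I\phi_x
\end{equation}
in every holomorphic coordinate $x+iy$. Since $(e^{i\beta}I)^2=-1$, this system is elliptic. Differentiating it gives
\begin{equation}\label{lap}
\Delta\phi=i\beta_x\phi_x+i\beta_y\phi_y .
\end{equation}
The immersion is Hamiltonian stationary if and only if $\beta$ is harmonic \cite{O}.

For coprime $p>q\geq1$, the Schoen--Wolfson cone of type $(p,q)$ has the conformal parametrization
\[
C_{p,q}(re^{i\theta})=\frac{r^{\sqrt{pq}}}{\sqrt{p+q}}\left(\sqrt q\,e^{ip\theta},\,i\sqrt p\,e^{-iq\theta}\right).
\]
Its Lagrangian angle is $(p-q)\theta$, up to a constant.

\begin{definition}\label{def}
Let $\Sigma$ be a closed connected Riemann surface and $\mathcal S\subset\Sigma$ a finite set. A nonconstant continuous map $\phi:\Sigma\to\c^2$ is a closed HSL surface with singular set $\mathcal S$ if the following hold.
\begin{itemize}
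\item[(i)] On $\Sigma\setminus\mathcal S$, $\phi$ is smooth and satisfies \eqref{dirac} for a harmonic map $\beta$ into $\r/2\pi\z$.
\item[(ii)] Each $o\in\mathcal S$ is the centre of a holomorphic or antiholomorphic coordinate $re^{i\theta}$ in which
\[
\nabla^j\big(\phi-\phi(o)-c\,UC_{p,q}\big)=O(r^{\sqrt{pq}+\epsilon-j}),\qquad j=0,1,2,
\]
for some $c,\epsilon>0$, $U\in U(2)$ and $(p,q)$. We call $(p,q)$ the type of $o$.
\end{itemize}
The zeros of $d\phi$ in $\Sigma\setminus\mathcal S$ are the branch points.
\end{definition}

\begin{remark}
{\rm By \eqref{lap} and (ii) there are finitely many branch points. Near a singular point,
\begin{equation}\label{dbeta}
d\beta=\pm(p-q)\,d\theta+O(r^{\epsilon-1}).
\end{equation}
So the fluxes of $\nabla\beta$ and $\nabla\phi$ through small circles tend to zero, even in absolute value. Hence $\operatorname{div}(e^{-i\beta}\nabla\phi)=0$ and $\operatorname{div}\nabla\beta=0$ hold in the sense of distributions on all of $\Sigma$. In particular the first variation of area along $i\nabla f$, which equals $-\int\langle d\beta,d(f\circ\phi)\rangle$, vanishes for every smooth $f:\c^2\to\r$. Thus $\phi$ is Hamiltonian stationary also across $\mathcal S$.}
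\end{remark}

We end this section with two necessary conditions. The area formula below is familiar for smooth tori (see \cite{M}).

\begin{proposition}\label{obstruction}
Let $\phi:\Sigma\to\c^2$ be a closed HSL surface and $\lambda=\langle i\phi,d\phi\rangle$. Then $2\,\mathrm{Area}(\phi)=\int_\Sigma\langle\lambda,d\beta\rangle$, and $\Sigma$ is not a sphere. Moreover, $\mathcal S$ is not a single point.
\end{proposition}

\begin{proof}
By \eqref{lap}, $\frac12\Delta|\phi|^2=|d\phi|^2-\langle\lambda,d\beta\rangle$. We integrate outside small discs around $\mathcal S$ to obtain the formula. The form $\lambda$ is closed and is $O(r^{\sqrt{pq}-1})$ at the singular points. On a sphere it would therefore have a bounded primitive $f$ off $\mathcal S$. Then $\int\langle df,d\beta\rangle=0$ by \eqref{dbeta}, which is impossible. The last claim follows from \eqref{dbeta} and Stokes' theorem applied to $d\beta$.
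\end{proof}

\section{A boundary value problem on a pentagon}

We look for solutions of \eqref{dirac} with $\beta=2x$. If $w$ is a complex solution of $\Delta w+w=0$ on a simply connected domain, then
\begin{equation}\label{weier}
z_1=e^{ix}w,\qquad z_{2,x}=-e^{ix}\bar w_y,\qquad z_{2,y}=e^{ix}(\bar w_x-i\bar w)
\end{equation}
are compatible equations. They define such a solution $\phi=(z_1,z_2)$, up to a constant in $z_2$.

Given $0<a<b$ and $0\leq h\leq1$, let
\[
S=(0,a)\times(0,\infty),\qquad R=(a,b)\times(0,1),\qquad D_h=S\cup R\cup\big(\{a\}\times(0,h)\big).
\]
For $h>0$ we regard $D_h$ as a pentagon with one vertex at infinity. Its sides, in order, are
\[
V_0=\{0\}\times[0,\infty),\quad H_0=[0,b]\times\{0\},\quad V_2=\{b\}\times[0,1],\quad H_1=[a,b]\times\{1\},
\]
and $V_1$. The side $V_1$ descends along the \emph{right bank} of the slit from $(a,1)$ to the \emph{tip} $(a,h)$, and then ascends along the \emph{left bank} to infinity. The two banks are regarded as disjoint apart from the tip. On $V_j$ we have $x=x_j$, where $(x_0,x_1,x_2)=(0,a,b)$.

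We attach an angle $\eta_j$ to $V_j$, with $\eta_0=0$. Two families of data will be used:
\begin{itemize}
\item[(I)] $\eta_1=\eta_2=\eta$, with $0<a<\eta\leq\pi/4$ and $\eta<b<\pi/2$;
\item[(II)] $a=\pi/2$, $b=\pi$, $\eta_1=-\pi/2$, $\eta_2=-\gamma$, with $0<\gamma<\pi/2$.
\end{itemize}
In (II) we also allow $\gamma=0$ when $h=1$. Let $K\subset\c$ be the closed convex sector bounded by the rays through $1$ and $e^{i\eta_1}$. Put
\[
\kappa=\frac{\eta_2-\eta_1}{b-a}\in[0,1],\qquad k_j=\frac{\eta_1+\pi j}{a},\qquad \lambda_j=\sqrt{k_j^2-1}\qquad(j\in\z).
\]
In (I) we have $|k_j|>k_0>1$ for $j\neq0$, and in (II) we have $k_j=2j-1$.

Consider complex functions $w$ of class $H^1$ on the bounded parts of $D_h$ with
\[
w=0\ \text{ on }H_0\cup H_1,\qquad w\in e^{i\eta_j}\r\ \text{ on }V_j.
\]
The functions $e^{ik_jx}$ form an orthogonal basis of the real Hilbert space $L^2((0,a),\c)$ adapted to these conditions. Hence $e(y):=\int_0^a(|w_x|^2-|w|^2)\,dx\geq0$ for almost every $y>1$. We set
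\[
T(w)=\int_{D_h}|w_y|^2,\qquad M(w)=\int_{y<1}|w|^2,\qquad E(w)=\int_{y<1}|w_x|^2+\int_1^\infty e(y)\,dy,
\]
and we call $w$ \emph{admissible} if $T+E$ is finite. We have $M\leq T$ by Poincar\'e's inequality, and $T+E$ controls the $H^1$ norm on bounded sets. Define
\[
\Lambda=\sup_{w\neq0}\frac{M(w)-E(w)}{T(w)}\leq1.
\]
A \emph{ground state} is a maximizer with $T(w)=1$ and with values in $K$.

\begin{proposition}\label{ground}
\begin{itemize}
\item[(a)] $\Lambda$ is positive and continuous in $h$ and $\gamma$, and ground states exist. When the parameters converge, the ground states subconverge to a ground state, strongly in $H^1$ on the bounded parts of $S$ and $R$.
\item[(b)] If $h>0$, and $\gamma>0$ in case {\rm (II)}, the ground state is unique and maps $D_h$ into the interior of $K$.
\item[(c)] If $h=0$, the ground state vanishes on $S$ and is a positive multiple of $e^{i(\eta_1+\kappa(x-a))}\sin\pi y$ on $R$.
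\end{itemize}
\end{proposition}

\begin{proof}
(a) If $h\geq1/2$, we test with $e^{i\eta_2x/b}f(y)$, where $f$ is real and supported in $(0,1/2)$. If $h\leq1/2$, then $\kappa<1$, and we test with $e^{i(\eta_1+\kappa(x-a))}f(y)$ on $R$ and $0$ on $S$, where $f$ is supported in $(1/2,1)$. In both cases $M-E>0$, so $\Lambda>0$.

Admissible functions vanishing near the tip are dense. Indeed, near the tip we may truncate $|w|$ and multiply by a logarithmic cutoff, and neither operation affects the boundary conditions. Such a function remains admissible for nearby values of $h$. After multiplication by $\exp\big(i(\eta_2'-\eta_2)(x-a)_+/(b-a)\big)$ it is admissible for the angle $\eta_2'$. Hence $\Lambda$ is lower semicontinuous.

Now take a convergent sequence of parameters and admissible functions $w_n$ with $T(w_n)=1$ and $M(w_n)-E(w_n)\geq\Lambda_n-o(1)$. Then $E(w_n)\leq1$ for large $n$, and a subsequence converges weakly to a function $w$ admissible for the limit parameters. Since $M$ is weakly continuous, and $E$ and $T$ are weakly lower semicontinuous,
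\[
M(w)-E(w)\geq\limsup\Lambda_n\geq\Lambda\geq\Lambda T(w)\geq M(w)-E(w).
\]
So equality holds throughout, $w$ is a maximizer, and the convergence is strong. This gives the continuity of $\Lambda$ and, with constant parameters, the existence of maximizers.

Since $|\eta_1|\leq\pi/2$, there is a $\pi$-periodic $1$-Lipschitz function $f$ which equals the identity on the interval between $0$ and $\eta_1$ and has its values in that interval. The map $F(\zeta)=|\zeta|e^{if(\arg\zeta)}$ is $1$-Lipschitz, preserves the modulus, and sends each line $e^{i\eta_j}\r$ into itself. So if $w$ is a maximizer, then $F(w)$ is a maximizer with values in $K$.

(b) A maximizer satisfies $w_{xx}+\Lambda w_{yy}+w=0$, together with the natural boundary condition
\begin{equation}\label{natural}
w_x\in ie^{i\eta_j}\r\quad\text{on }V_j.
\end{equation}
Thus on $V_j$ one real component satisfies the Dirichlet condition and the other the Neumann condition. By reflection, $w$ is smooth up to the boundary away from the tip.

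If $w$ is a ground state, its distances to the two lines bounding $K$ are nonnegative solutions of the same equation. Each is therefore positive or identically zero. Suppose that $w$ took all its values in one of these lines. Some $e^{i\eta_j}\r$ is neither equal nor perpendicular to that line. Then $w=w_x=0$ on $V_j$, and $w\equiv0$ by Hopf's lemma. Hence $w$ maps $D_h$ into the interior of $K$.

Applying this to $F(w)$, we see that no maximizer takes a real value in $D_h$. The maximizers together with $0$ form a real vector space, on which the value of $\Im w$ at a given point is an injective linear functional. So this space is a line, which proves uniqueness.

(c) The problems on $S$ and $R$ decouple, and $M-E\leq0$ on $S$. On $R$ we separate variables.
\end{proof}

From now on we stretch the $y$-axis by the factor $\ell=\Lambda^{-1/2}$. This turns $D_h$ into a pentagon $P$, whose sides keep their names and whose tip is $(a,h\ell)$. The ground state now satisfies $\Delta w+w=0$. By reflection and elliptic estimates, the convergence in (a) is smooth on compact sets away from the tip, up to the boundary.

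Separation of variables and the finiteness of $T$ give
\begin{equation}\label{series1}
w=\sum_{j\in\z}c_j\,e^{ik_jx-\lambda_jy},\qquad c_j\in\r,\qquad 0<x<a,\quad y>h\ell.
\end{equation}
Suppose that there is no term with $k_j=1$, which is automatic in case (I). Then we can normalize the map $\phi$ of \eqref{weier} so that, in the same region,
\begin{equation}\label{series2}
z_2=\sum_{|k_j|>1}\frac{i\lambda_jc_j}{k_j-1}\,e^{i(1-k_j)x-\lambda_jy}.
\end{equation}

Consider the Lagrangian planes $L_j=e^{i(x_j+\eta_j)}\r\times ie^{i(x_j-\eta_j)}\r$ and the reflections in them,
\[
\sigma_j(z_1,z_2)=\big(e^{2i(x_j+\eta_j)}\bar z_1,\,-e^{2i(x_j-\eta_j)}\bar z_2\big).
\]
By \eqref{weier} and \eqref{natural}, $\phi_y\in L_j$ along $V_j$. By \eqref{series2}, $\phi$ maps $V_0$ into $L_0$ and the left bank of $V_1$ into $L_1$. Since $d\phi\in L^2$ near the tip,
\begin{equation}\label{arcs}
\text{there are circular arcs shrinking to the tip whose images have length tending to }0.
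\end{equation}
These arcs join the two banks, or the left bank to $H_1$ if $h=1$. So the right bank is mapped into $L_1$ too. On the other hand, we only know that $\phi(V_2)$ lies in a translate of $L_2$ in the $z_2$ direction.

\begin{proposition}\label{reflect}
Let $0<h<1$, and assume that \eqref{series1} has no term with $k_j=1$. Suppose that, after a translation of $z_2$, we have $\phi(V_j)\subset L_j$ for $j=0,1,2$, and that the $\sigma_j$ generate a finite group $G_0$. Let $m$ be the order of $\sigma_1\sigma_0$, and let $k$ be the least $|k_j|>1$ with $c_j\neq0$. Suppose that
\[
k=\frac{p+q}{p-q},\qquad 2ma=\pi(p-q),
\]
with $p>q\geq1$ coprime. Then $\phi$ extends to a closed HSL surface $\Sigma$ with
\[
\chi(\Sigma)=|G_0|\,\frac{1-m}{m},\qquad \#\mathcal S=\frac{|G_0|}{m},
\]
and all its singularities are of type $(p,q)$.
\end{proposition}

\begin{proof}
Let $G=G_0\times\z_2$, where the generator of $\z_2$ acts on $\c^2$ by $\tau(z_1,z_2)=(-z_1,z_2)$. We attach $\sigma_j$ to $V_j$ and $\tau$ to $H_0$ and $H_1$. Take one copy of the closed pentagon for each $\sigma\in G$. Glue the copies $\sigma$ and $\sigma\sigma'$ along every side to which $\sigma'$ is attached.

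The result is a closed connected surface $\Sigma$. Four copies meet at each finite vertex and $2m$ copies meet at each vertex at infinity. We let $\mathcal S$ be the set of vertices at infinity. Counting cells gives
\[
\chi(\Sigma)=|G|\Big(1-\frac52+1+\frac1{2m}\Big),\qquad\#\mathcal S=\frac{|G|}{2m}.
\]
The elements $\sigma_j$ are antilinear. So there is a character of $G$ equal to $-1$ on all the generators, and it orients $\Sigma$. The coordinate $x+iy$, continued by Schwarz reflection, makes $\Sigma$ a Riemann surface. At a tip, where the total angle is $4\pi$, a holomorphic coordinate is a square root of $x+iy-a-ih\ell$.

Define the extension to be $\sigma\circ\phi$ on the copy $\sigma$. It is continuous across the sides, since $\phi(V_j)\subset L_j$ and $z_1=0$ on $H_0\cup H_1$. From
\[
\sigma_jI=-e^{4ix_j}I\sigma_j,\qquad \tau I=-I\tau,
\]
we see that $\sigma_j\phi(2x_j-x,y)$ and $\tau\phi(x,\mathrm{const}-y)$ again solve \eqref{dirac} with $\beta=2x$. Hence, near every side, the extension is a weak solution of \eqref{dirac}, and so it is smooth. At a tip, $\beta$ is smooth and harmonic in the holomorphic coordinate, and $d\phi\in L^2$. So the tip is a removable singularity. The locally defined functions $e^{i\beta}$ agree, because \eqref{dirac} determines them where $d\phi\neq0$. This proves condition (i) of Definition \ref{def}.

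Around the vertex at infinity of $P$, the variable $x$ runs over $\r/2ma\z$. Thus
\[
re^{i\theta}=\exp\frac{2i(x+iy)}{p-q}
\]
is a holomorphic coordinate there. By analyticity, \eqref{series1} and \eqref{series2} hold for all $x$, up to the translation. A term with $k_j=-1$ only adds a constant to $z_1$. Let $c_\pm$ be the coefficients with $k_j=\pm k$, taken to be zero if that frequency does not occur. We have
\[
(k+1)x=p\theta,\qquad (k-1)x=q\theta,\qquad e^{-\sqrt{k^2-1}\,y}=r^{\sqrt{pq}}.
\]
Therefore, up to a constant and terms of higher order,
\[
\phi=r^{\sqrt{pq}}\big(e^{ip\theta}e_++e^{-iq\theta}e_-\big),\quad
e_+=\big(c_+,-i\sqrt{q/p}\,c_-\big),\quad e_-=\big(c_-,i\sqrt{p/q}\,c_+\big).
\]
The vectors $e_\pm$ are Hermitian orthogonal, and $p|e_+|^2=q|e_-|^2\neq0$. So the leading term is of the form $c\,UC_{p,q}$. The other points of $\mathcal S$ are images of this one under $G$, and condition (ii) follows.
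\end{proof}

\section{The examples}

We start with the surfaces having two singular points.

\begin{proposition}\label{two}
Let $p>q\geq1$ be coprime, let $l\geq2$ be an integer, and put $g=l(p+q)$. Take the data {\rm (I)} with
\[
a=\frac{\pi(p-q)}{2g},\qquad\eta=\frac{\pi}{2l},\qquad b=a+\frac{\pi q}{p+q}.
\]
Then, for some $h\in(0,1)$, the map $\phi$ extends to a closed HSL surface of genus $g$ with exactly two singularities, both of type $(p,q)$.
\end{proposition}

\begin{remark}
{\rm The simplest case is $(p,q)=(2,1)$ and $l=2$. Then $a=\pi/12$, $\eta=\pi/4$ and $b=5\pi/12$. The surface has genus six and consists of $24$ congruent pentagons.}
\end{remark}

\begin{proof}
We have
\begin{equation}\label{angles}
\eta+a=\frac{\pi p}{g},\quad \eta-a=\frac{\pi q}{g},\quad b+\eta=\pi-\frac{\pi p(l-1)}{g},\quad b-\eta=\frac{\pi q(l-1)}{g},
\end{equation}
and $b=\pi/2-(l-1)a$. So the inequalities in (I) hold. By \eqref{angles},
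\[
\rho:=\sigma_1\sigma_0=\operatorname{diag}\big(e^{2\pi ip/g},e^{-2\pi iq/g}\big),\qquad\sigma_2=\rho^{1-l}\sigma_0.
\]
Hence $m=g$, $|G_0|=2g$ and $2ma=\pi(p-q)$.

For $h>0$, both $\arg w$ and $k_0x$ lie in $[0,\eta]$ on the strip. Thus $\Re\int_0^awe^{-ik_0x}dx>0$, that is, $c_0>0$. So $k=k_0=(p+q)/(p-q)$. By Proposition \ref{reflect}, it only remains to find $h\in(0,1)$ with $\phi(V_2)\subset L_2$.

Let $\xi=\Re(e^{i(\eta-b)}z_2)$. This function is constant on $V_2$. We call its value $\Pi(h)$, and we need $\Pi(h)=0$. One can compute $\Pi(h)$ by evaluating \eqref{series2} at $(0,3\ell)$ and then integrating $d\xi$ along $V_0$ and $H_0$. The first quantity depends continuously on $\ell$ and on $w(\cdot,2\ell)\in L^2$, and the path avoids the tip. So $\Pi$ is continuous on $(0,1]$.

We write
\[
u+iv=e^{-i\eta}w,\qquad \hat u+i\hat v=-ie^{i(\eta-x)}z_2 .
\]
These four functions solve the Helmholtz equation, and \eqref{weier} becomes
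\begin{equation}\label{system}
\hat u_y=-(u+v_x),\qquad \hat v_y=v-u_x,\qquad \hat v_x=u_y-\hat u,\qquad \hat u_x=v_y+\hat v.
\end{equation}
In $P$ we have $u>0$ and $v<0$. On $V_1\cup V_2$ we have $v=u_x=0$. By even reflection, $u>0$ on the open sides $V_1$ and $V_2$ away from the tip, and likewise $w>0$ on the open side $V_0$. On the left bank and on $V_2$ the outer normal is $\partial_x$, so $v_x\geq0$ there. On $V_0$ we have $\Im w_x\geq0$. Therefore, on the open sides,
\begin{equation}\label{vertical}
\hat u_y<0\ \text{ on the left bank and on }V_2,\qquad iz_{2,y}=w+\Im w_x>0\ \text{ on }V_0.
\end{equation}

On the horizontal sides $\xi_x=-\Re(e^{i(x-b+\eta)}\bar w_y)$. Here $w_y\in K$ on $H_0$, and $-w_y\in K$ on $H_1$. For $\chi\in[0,\eta]$ we have $x-b+\eta-\chi\in[-b,\eta]\subset(-\pi/2,\pi/2)$. It follows that
\begin{equation}\label{horizontal}
\xi_x\leq0\ \text{ on }H_0,\qquad \xi_x\geq0\ \text{ on }H_1.
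\end{equation}

Let $h=1$. On $V_1$ we have $\xi=\sin(b-a)\,\hat u$. By \eqref{vertical}, this increases strictly from $0$ as we descend from infinity. By \eqref{arcs} and \eqref{horizontal}, $\xi$ does not decrease as we pass the corner and follow $H_1$ to $V_2$. Hence $\Pi(1)>0$.

Let $h\to0$, and fix $b'\in(a,b)$. By \eqref{horizontal},
\[
\Pi(h)\leq\xi(0,0)+\int_{b'}^b\xi_x(x,0)\,dx.
\]
By Proposition \ref{ground}(c), $w\to0$ in the strip, so $\xi(0,0)\to0$. The integral tends to a negative multiple of $\int_{b'}^b\cos(x-b)\,dx$. Hence $\Pi(h)<0$ for small $h$, and $\Pi$ has a zero in $(0,1)$.
\end{proof}

\begin{proposition}\label{immersed}
The surfaces of Proposition \ref{two} have no branch points.
\end{proposition}

\begin{proof}
By symmetry it suffices to consider the finite points of $\bar P$. We keep the notation of the previous proof.

{\em Step 1: the boundary, except the open right bank.} On the open sides $V_0$ and $V_2$ and on the open left bank, $d\phi\neq0$ by \eqref{vertical}. On $H_0\cup H_1$, Hopf's lemma applied to $u$ gives $w_y\neq0$. At the corners we first reflect evenly across the vertical side, using $\Re w$ instead of $u$ at $(0,0)$. At the tip we use the holomorphic coordinate. There $-v$ is positive and superharmonic in a half-disc and vanishes on its diameter, so $dw\neq0$. Since $dx=0$ at the tip, $dz_1=e^{ix}dw\neq0$.

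{\em Step 2: the interior.} Suppose that $d\phi=0$ at a point $o\in P$. Write $z_1(o)=ce^{i\Theta}$, with $c>0$ and $\Theta=x(o)+\arg w(o)\in(0,b+\eta)$. Put $\alpha=\min(\Theta,\eta)$ and $x_*=\Theta-\alpha\in[0,b)$. The function
\[
f=\Im\big(e^{-i(\alpha+x)}(z_1-z_1(o))\big)=\Im(e^{-i\alpha}w)+c\sin(x-x_*)
\]
solves the Helmholtz equation and vanishes at $o$ together with its gradient.

Cut $P$ at a large height $Y$. Since $w$ decays with its derivatives, $f$ is strictly increasing in $x$ on the new top side. Also $f\leq0$ on $V_0$. On $H_0\cup V_2\cup H_1\cup V_1$ there are two cases:
\begin{itemize}
\item if $\alpha=\eta$, then $f=c\sin(x-x_*)$;
\item if $\alpha<\eta$, then $x_*=0$ and $f\geq c\sin x\geq0$.
\end{itemize}
In both cases the boundary of the truncated pentagon is the union of an arc on which $f\geq0$ and an arc on which $f\leq0$. Moreover $f>0$ on $V_2$.

Since $b<\pi/2$, the function $F=f/\cos x$ satisfies $\operatorname{div}(\cos^2x\,\nabla F)=0$, and so it obeys the maximum principle. At least four sectors of alternating sign meet at $o$. Every component of $\{F>0\}$ reaches the first boundary arc. Hence two positive sectors can be joined by a Jordan curve through $o$ which lies in $\{F\geq0\}$ and encloses a negative sector. This contradicts the maximum principle.

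{\em Step 3: the open right bank.} Here we use that the period is closed. This means that $\hat v=0$ on both $V_1$ and $V_2$. By \eqref{system},
\[
\hat u_x=0\ \text{ on }V_1\cup V_2,\qquad \hat u_y=\hat v_y=0\ \text{ on }H_0\cup H_1.
\]
By \eqref{vertical}, $z_2$ is a positive multiple of $i$ on $V_0$. So $\hat u$ and $\hat v$ are positive there.

The negative part $\hat v_-$ vanishes on all the vertical sides. Using it as a test function gives $\int|\nabla\hat v_-|^2=\int\hat v_-^2$. The horizontal slices of $P$ are shorter than $\pi$, so $\hat v_-=0$. Hence $\hat v>0$ in $P$, and $\hat v_x>0$ on the open right bank by Hopf's lemma.

Suppose that $d\phi=0$ at a point $o$ of the open right bank. Then $u_y=\hat u_y=0$ at $o$, and \eqref{system} gives $\hat u(o)=-\hat v_x(o)<0$. Consider
\[
F=\frac{\hat u}{\cos(x-a)}-\hat u(o).
\]
It satisfies $\operatorname{div}(\cos^2(x-a)\nabla F)=0$, with the Neumann condition on $H_0\cup H_1\cup V_1$. It is positive on $V_0$ and near infinity. By \eqref{vertical}, it is strictly decreasing in $y$ on $V_2$.

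Call a component of $\{F>0\}$ or of $\{F<0\}$ in $\bar P$ a nodal domain. Every bounded nodal domain meets $V_0\cup V_2$. Otherwise, testing the equation with the restriction of $F$ to it would show that $F$ vanishes there. It follows that there is at most one negative nodal domain, and that it contains the corner $(b,\ell)$.

Now $F$ and $\nabla F$ vanish at $o$, and $F$ extends evenly across $V_1$. So at least three sectors of $P$ of alternating sign meet at $o$. If two of them are negative, we join them inside the negative nodal domain. The resulting loop encloses a positive nodal domain. Otherwise the signs are $+,-,+$. We then join $o$ to $(b,\ell)$ through the negative sector. This arc, together with $H_1$ and the part of the right bank above $o$, encloses a positive nodal domain. In both cases we have found a bounded nodal domain which misses $V_0\cup V_2$, a contradiction.
\end{proof}

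For tori the rotation $\rho$ is trivial. The difficulty now lies at infinity, where the term with $k_j=1$ has to be removed.

\begin{proposition}\label{tori}
Take the data {\rm (II)} with $\gamma=\pi/N$, where $N$ is a sufficiently large integer. Then, for some $h\in(0,1)$, a translate of $\phi$ extends to a closed HSL torus with $2N$ singularities. They are all of type $(p,p-1)$, for some $p\geq2$.
\end{proposition}

\begin{proof}
Write $w=v-iu$, so that $u,v\geq0$. Then $u=v_x=0$ on $V_0$ and $v=u_x=0$ on $V_1$. Put $\epsilon=h\ell$. By \eqref{series1}, for $y\geq\epsilon$ the integrals
\[
A=\int_0^av\cos x\,dx=\frac\pi4(c_0+c_1),\qquad B=\int_0^au\sin x\,dx=\frac\pi4(c_0-c_1)
\]
do not depend on $y$. We look for $h$ with $A=B$.

First let $h=1$ and $\gamma=0$. The problems for $u$ and $v$ decouple, and $u$ vanishes on $V_0\cup V_2$. Since $b=\pi$, the contribution of $u$ to $M-E$ is nonpositive. So every ground state has $u=0$ and $v>0$, whence $A>0=B$. By Proposition \ref{ground}(a), $A>B$ for $h=1$ and all small $\gamma$. We fix such a $\gamma=\pi/N$. Then $A$ and $B$ are continuous functions of $h\in(0,1]$.

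Now let $h\to0$, so that $\ell$ tends to some $\ell_0>0$ and $\epsilon\to0$. Let $J(y)=\int_0^av\cos x\,dx$. We test the equation with real functions of the form $f(y)\cos x$ on the strip, extended by zero. This gives $J''=-v(a,\cdot)$ on $(0,\infty)$. As $J(0)=0$ and $J=A$ for $y\geq\epsilon$,
\[
A=\int_0^\epsilon y\,v(a,y)\,dy\leq C\epsilon^2\,\|\nabla v\|_{L^2((a-\epsilon,a)\times(0,\epsilon))}=o(\epsilon^2).
\]
Here we used the scale-invariant trace inequality for functions vanishing on $H_0$, and the fact that $w\to0$ in $H^1$ on bounded parts of the strip.

To estimate $B$, fix a small $\delta>0$. Reflect $u$ evenly from the right-hand side of the slit, to obtain a positive superharmonic function on $(a-\delta,a+\delta)\times(\epsilon,\ell_0/2)$. By Proposition \ref{ground}(c), it has a positive lower bound on the top edge, independent of small $h$. We compare it with a multiple of the harmonic function
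\[
\cos\frac{\pi(x-a)}{2\delta}\,\sinh\frac{\pi(y-\epsilon)}{2\delta}
\]
and find $u(a+\epsilon,2\epsilon)\geq c\,\epsilon$. This point can be joined to the segment $[a-2\epsilon,a-\epsilon]\times\{\epsilon\}$ by a path which passes under the tip, has length $O(\epsilon)$, and stays at distance at least $\epsilon/2$ from $\partial P$. Harnack's inequality gives $u\geq c'\epsilon$ on that segment, and so $B\geq c''\epsilon^2$. Thus $A<B$ for small $h$, and $c_1=0$ for some $h\in(0,1)$.

For this $h$ we apply Proposition \ref{reflect}. We have
\[
L_0=L_1=\r\times i\r,\qquad L_2=e^{-i\gamma}\r\times ie^{i\gamma}\r.
\]
Since $\gamma\notin\pi\z$, a translation of $z_2$ along $i\r$ achieves $\phi(V_2)\subset L_2$ and preserves the other two inclusions. Also $\sigma_1=\sigma_0$ and $\sigma_2\sigma_0=\operatorname{diag}(e^{-2i\gamma},e^{2i\gamma})$. Hence $m=1$, $|G_0|=2N$ and $2ma=\pi$.

Some $c_j$ with $|k_j|>1$ is nonzero. Otherwise $z_1$ would be constant, and then zero because it vanishes on $H_0$. So $k=2p-1$ for some $p\geq2$. Proposition \ref{reflect} now applies with $q=p-1$ and gives $\chi(\Sigma)=0$.
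\end{proof}

\section{Existence theorem}

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] There is a closed HSL surface of genus $g$ in $\c^2$ with nonempty singular set if and only if $g\geq1$. For every $g\geq1$ it can be chosen so that all its singularities are modelled on stable cones.
\item[(b)] Let $p>q\geq1$ be coprime, and let $g\geq2(p+q)$ be a multiple of $p+q$. There is a closed HSL surface of genus $g$ in $\c^2$ with no branch points and exactly two singularities, both of type $(p,q)$. No closed HSL surface has exactly one singularity.
\end{itemize}
\end{theorem}

\begin{proof}
Genus zero is excluded by Proposition \ref{obstruction}, and genus one is given by Proposition \ref{tori}. For $g\geq2$, we compose a torus of Proposition \ref{tori} with a double covering branched over $2g-2$ points outside $\mathcal S$. Both conditions of Definition \ref{def} are preserved, and this proves (a). Part (b) follows from Propositions \ref{obstruction}, \ref{two} and \ref{immersed}.
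\end{proof}

\begin{remark}
{\rm We do not know whether the tori of Proposition \ref{tori} have branch points, nor which genera other than those in (b) and their unbranched coverings occur without branch points.}
\end{remark}

Taking unbranched coverings in (b) and projecting to a quotient of $\c^2$, we obtain the following.

\begin{corollary}
Let $X$ be $\c^2$ or a flat K\"ahler torus of complex dimension two. For every coprime pair $p>q\geq1$ and every $n\geq1$, there is a closed orientable Hamiltonian stationary Lagrangian surface in $X$ which is immersed except at exactly $2n$ Schoen--Wolfson singularities of type $(p,q)$.
\end{corollary}

\end{document}
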